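\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bbr}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Code \& shape of rational billiards: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobok and Troubetzkoy proved that the code of one non-exceptional orbit in a rational polygon determines the angles, and that in the uniquely ergodic case it determines the polygon up to similarity or affine similarity. We give an elementary proof. The only dynamical theorem it uses is the minimality of non-exceptional directions.
\end{abstract}

\maketitle

\section{Introduction}

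The code of a billiard orbit in a polygon is the list of the sides it hits. {\em How much of the polygon can be read from a single code?} Bobok and Troubetzkoy \cite{BT2} call polygons $P,Q$ code equivalent if they carry forward orbits $u,v$ which have the same code and whose impact points are dense in $\partial P$, $\partial Q$. They answered the question for rational $P$. The purpose of this note is to give a simpler proof of their answer.

Suppose first that the direction of $u$ is non-exceptional. Then $Q$ has the same angles as $P$, so it is rational (Theorem \ref{t-angles}), and $v$ is non-exceptional too (Theorem \ref{t-conj}). Suppose in addition that this direction is uniquely ergodic. Then $Q$ is similar to $P$, except that a right-angled polygon may also be stretched along its sides (Theorem \ref{t-sides}, Corollary \ref{c-generic}). In this case the impact points of $u$ and $v$ also have the same cyclic order (Theorem \ref{t-order}). These statements contain Theorems 5.3, 7.1, 7.4, 8.3 and Corollary 7.5 of \cite{BT2}. We do not assume that $v$ is dense; that this hypothesis can be dropped was observed in \cite{BT3}.

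The central point is that the direction of $v$ is a function of the direction of $u$ (Proposition \ref{p-dir}). Disjoint parallel beams in $P$ correspond to beams in $Q$ which do not overlap. The total width of these is therefore bounded, and their total opening angle must tend to zero as they get longer. Two counts then replace all analysis of corners. The angle between two sides is $\pi$ times the proportion of directions which point inward at exactly one of them, and this gives the angles of $Q$. A direction is non-exceptional exactly when it produces the largest possible number of words, and this property passes from $P$ to $Q$.

The proof in \cite{BT2} controls the directions of $v$ through Baire's theorem, a lemma on Dini derivatives and a theorem on flat strips from \cite{BT1}, and the coding theorems of \cite{GKT}. It then finds the denominator and the numerator of each angle by separate arguments on the invariant surface. None of this is needed here. We do keep several ideas of \cite{BT2}: Lemmas \ref{l-order} and \ref{l-cont} are versions of its Proposition 4.3 and Corollaries 4.5 and 4.6, and the comparison of phase lengths in Theorem \ref{t-sides} comes from its Theorem 7.4. Lemma \ref{l-count} is essentially Hubert's complexity formula \cite{H}, and Lemma \ref{l-sector} is a discrete form of Crofton's formula on the circle. The last assertion of Lemma \ref{l-unfold} is well known, see \cite{CCDLO}. Rigidity theorems for arbitrary polygons are proved in \cite{DELS,CCDLO}, but they start from the set of all codes rather than from one.

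\section{Rational Billiards}

A polygon $P$ is a compact region bounded by a simple closed polygonal curve; it need not be convex. Its corners $p_1,\dots,p_k$ are numbered counterclockwise and have angles $A(p_i)\in(0,2\pi)\setminus\{\pi\}$. We write $e_i$ both for the open side from $p_i$ to $p_{i+1}$, ordered from $p_i$ to $p_{i+1}$, and for the vector $p_{i+1}-p_i$. Directions are unit vectors, and $a\wedge b=\det(a,b)$. Thus $a$ points inward at $e_i$ when $e_i\wedge a>0$. Let $r_i$ be the linear reflection in $\bbr e_i$, and let $D$ be the group generated by the $r_i$.

A {\em chord} is a segment whose endpoints lie on open sides and whose other points lie in the interior of $P$. If the chord leaving $x$ in direction $a$ ends at $x'\in e_j$, the billiard map is given by $T(x,a)=(x',r_ja)$. It is undefined if the ray first meets $\partial P$ in a corner. A {\em generalized diagonal} is a trajectory which starts and ends in corners.

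The polygon is {\em rational} if all $A(p_i)/\pi$ are rational. Let $N\ge2$ be their least common denominator. Then $D$ is dihedral of order $2N$, and its mirrors are the images under $D$ of the lines $\bbr e_i$. Fix a direction $\theta$ such that no member of $\Theta=D\theta$ is parallel to a side. Then $\Theta$ has $2N$ members, and $N$ of them point inward at each side. The {\em skeleton} $K_P$ is the disjoint union of the $kN$ {\em edges}
$$e_i\times\{a\},\qquad a\in\Theta,\quad e_i\wedge a>0 .$$
The map $T$ acts injectively on $K_P$. It preserves the {\em phase length} $\mu$, the measure which is uniform on each edge and gives $e_i\times\{a\}$ the mass $e_i\wedge a$.

We call $\theta$, and the points of $K_P$, {\em non-exceptional} if moreover no generalized diagonal has its directions in $\Theta$. (Directions parallel to sides thus count as exceptional, as they do in \cite[Proposition 2.1]{BT2}.) A non-exceptional point is {\em generic} if every finite $T$-invariant measure on $K_P$ is a multiple of $\mu$.

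\begin{theorem}[\cite{ZK}, see {\cite[Section 1]{MT}}]\label{t-min}
If $\theta$ is non-exceptional, then every infinite forward or backward orbit in $K_P$ is dense in $K_P$.
\end{theorem}

Applied to the tails of the orbit, this shows that every open interval is visited infinitely often.

\begin{lemma}\label{l-sector}
Let a finite family of directions, with repetitions allowed, be invariant under the reflections in two lines $\ell,\ell'$ through the origin, and have no member on these lines. Then an open sector of angle $\gamma>0$ bounded by a ray of $\ell$ and a ray of $\ell'$ contains the proportion $\gamma/2\pi$ of the family.
\end{lemma}

\begin{proof}
Lift the family to a $2\pi$-periodic family in $\bbr$, so that the sector becomes $(0,\gamma)$. The lift is invariant under $t\mapsto-t$ and $t\mapsto2\gamma-t$. Hence it avoids the multiples of $\gamma$ and has the same number of members in every interval $(j\gamma,(j+1)\gamma)$. This number is $\gamma$ times the mean density of the lift.
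\end{proof}

\section{Words and cylinders}

Let $P$ be rational and let $K_P$ be as above. If $T^L$ is defined at $w\in K_P$, the {\em $L$-word} of $w$ consists of the edge containing $w$ and the labels of the next $L$ sides hit. An {\em $L$-cylinder} is a nonempty set consisting of all points with a given $L$-word.

\begin{lemma}\label{l-cyl}
The $L$-cylinders are the components of the domain of $T^L$, and $T^L$ is affine on each of them. The same holds for $T^{-L}$ and backward words.
\end{lemma}

\begin{proof}
Cylinders are open and partition the domain, so we have to show that they are intervals. Two parallel chords from $e_i$ to $e_j$ bound a trapezoid together with the pieces of $e_i,e_j$ between them. As $P$ is simply connected, the interior of the trapezoid lies in the interior of $P$. So $T$ maps the interval between the two starting points affinely onto the interval between their images. Now use induction on $L$. The backward case is the same.
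\end{proof}

\begin{lemma}\label{l-count}
The map $T^L$ is undefined at only finitely many points of $K_P$, and there are at most $kN+LN(k-2)$ $L$-cylinders. Equality holds for all $L$ if and only if $\theta$ is non-exceptional.
\end{lemma}

\begin{proof}
By Lemma \ref{l-sector}, exactly $NA(p_i)/\pi$ directions of $\Theta$ arrive at $p_i$ from the interior. Summing over $i$, we find $N(k-2)$ trajectories which end in a corner. Trace each of them backward. The points where $T^L$ is undefined are the first $L$ impacts obtained in this way, and they are all distinct. Each trajectory supplies $L$ of them unless it runs into a corner earlier, and this happens for some $L$ exactly when it is a generalized diagonal. These points cut the $kN$ edges into the $L$-cylinders.
\end{proof}

\begin{corollary}\label{c-sing}
If $\theta$ is non-exceptional, then for all large $L$ a given open interval of $K_P$ contains a point where $T^L$ is undefined and a point where $T^{-L}$ is undefined.
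\end{corollary}

\begin{proof}
By Lemma \ref{l-sector}, some direction of $\Theta$ arrives at a corner and some direction leaves one. The first trajectory has an infinite past and the second an infinite future. Apply Theorem \ref{t-min}.
\end{proof}

Now let $Q$ be any polygon, and let $R_L$ be the infimum of the lengths of trajectories in $Q$ made of $L$ chords. Then $R_L\to\infty$. Indeed, there is $\rho>0$ such that a path of length $\rho$ meets at most two sides, and only adjacent ones; and unfolding shows that a trajectory bounces at most $1+\pi/A$ times in succession between the sides of an angle $A$. For large $L$ put $\varepsilon_L=2\diam Q/R_L$.

\begin{lemma}\label{l-unfold}
Let $(y_n,b_n)_{n\ge0}$ be an orbit in $Q$, and let $\sigma_n$ be the label of the side containing $y_n$. If $\sigma_{m+j}=\sigma_{n+j}$ for $0\le j\le L$, then
\begin{equation}\label{e-unfold}
R_L\,|b_m-b_n|\le|y_m-y_n|+|y_{m+L}-y_{n+L}|.
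\end{equation}
In particular, if two chords of the orbit are followed, or are preceded, by the same $L+1$ sides, their directions differ by at most $\varepsilon_L$.
\end{lemma}

\begin{proof}
Unfold both pieces of the orbit along their common sides. They become segments from $y_m$ to $y_m+tb_m$ and from $y_n$ to $y_n+t'b_n$, with $t,t'\ge R_L$. The far endpoints are at distance $|y_{m+L}-y_{n+L}|$, so $|tb_m-t'b_n|$ is at most the right side of (\ref{e-unfold}). On the other hand
$$|tb_m-t'b_n|^2=(t-t')^2+tt'|b_m-b_n|^2\ge R_L^2|b_m-b_n|^2.$$
The last assertion follows, because reflection in a common side does not change the distance between two directions.
\end{proof}

\section{Orbits with a Common Code}

The following is in force for the rest of the note. It holds when $P,Q$ are code equivalent through $u,v$, with $P$ rational and $u$ non-exceptional.

\begin{assumption}\label{a}
$P$ is a rational $k$-gon and $Q$ is any $k$-gon, with corners $q_i$, sides $f_i$, reflections $r_i'$ and billiard map $S$. Both are numbered counterclockwise. The forward orbits
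$$u_n=T^nu=(x_n,a_n),\qquad v_n=S^nv=(y_n,b_n),\qquad n\ge0,$$
are infinite and have the same code $\sigma$, that is, $x_n\in e_{\sigma_n}$ and $y_n\in f_{\sigma_n}$. The direction $\theta=a_0$ is non-exceptional.
\end{assumption}

\begin{lemma}\label{l-order}
Let $w<w'$ be points of one edge of $K_P$. Then $y_m\le y_n$ whenever $m,n$ are large enough and $u_m,u_n$ are close enough to $w,w'$ respectively.
\end{lemma}

\begin{proof}
Take $L$ from Corollary \ref{c-sing} for the interval $(w,w')$. Let $m,n\ge L$, and let $u_m,u_n$ be so close to $w,w'$ that the two points given by that corollary lie between them. By Lemma \ref{l-cyl}, the codes read from the times $m$ and $n$ separate within $L$ steps, both forward and backward.

In any polygon the endpoints of two disjoint chords do not alternate along the boundary. So if they start on the same side, the one which starts first ends last, going counterclockwise from that side. Consider two trajectories which start on one side, hit the same sides for a while, and then hit different sides. Suppose that corresponding chords are disjoint, up to and including this last pair. The labels of the sides then determine the order of the starting points of the last pair, and each earlier pair reverses the order. Hence the order of the two initial points is determined by the codes, by the same rule in $P$ and in $Q$.

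In $P$, corresponding chords of $u_m$ and $u_n$ are parallel and disjoint, and $x_m<x_n$. If $y_m>y_n$, some corresponding chords of $v_m$ and $v_n$ must therefore meet. After unfolding, this says that the rays $y_m+\bbr_{>0}b_m$ and $y_n+\bbr_{>0}b_n$ meet. The same argument in backward time shows that the opposite rays meet. But two distinct lines cannot meet twice.
\end{proof}

For $a\in\Theta$ let $P_a$ be the union of the interior of $P$ and the open sides at which $a$ points inward. It is a connected set.

\begin{lemma}\label{l-cont}
There is a continuous map $B_a\colon P_a\to S^1$, all of whose values are limits of the $b_n$, such that $B_a(x_n)=b_n$ whenever $a_n=a$.
\end{lemma}

\begin{proof}
We consider only times $n$ with $a_n=a$, and put $c_n=[x_n,x_{n+1}]$. By Theorem \ref{t-min}, every $z\in P_a$ is approached by chords $c_n$ with $n\to\infty$. Since there is no generalized diagonal, the trajectory through $(z,a)$ has an infinite future or an infinite past. (If $z$ is on a side, that side belongs to the past.) Given $L$, there is thus an open neighborhood $U$ of $z$ in $P_a$ such that the trajectories through $U\times\{a\}$ all have the same next $L+1$ sides, or all have the same previous $L+1$ sides.

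By Lemma \ref{l-unfold}, the directions $b_n$ with $n\ge L$ and $c_n\cap U\ne\emptyset$ are within $\varepsilon_L$ of one another. So $b_n$ has a limit $B_a(z)$ as $n\to\infty$ and $c_n$ approaches $z$, and $B_a$ varies by at most $\varepsilon_L$ on $U$. If $z=x_n$, we can use the future. The restriction $n\ge L$ is then unnecessary, and we get $B_a(x_n)=b_n$.
\end{proof}

\begin{proposition}\label{p-dir}
There is a map $F\colon\Theta\to S^1$ with $b_n=F(a_n)$ for all $n$.
\end{proposition}

\begin{proof}
Put $B(x,a)=B_a(x)$ on $K_P$. Fix points $w<w'$ of one edge and a large $L$. Let $[w_j,w_j']$ be finitely many disjoint nondegenerate intervals in $[w,w']$, each contained in an $L$-cylinder. Their images under $T^L$ are disjoint intervals too. Choose large times $m_j,n_j$ with $u_{m_j},u_{n_j}$ close to $w_j,w_j'$.

By Lemma \ref{l-order}, the segments $[y_{m_j},y_{n_j}]$ have disjoint interiors. So do those segments $[y_{m_j+L},y_{n_j+L}]$ which come from any one edge of $K_P$. There are $N$ edges over each side, so each of the two families has total length at most $N|\partial Q|$. Summing (\ref{e-unfold}) over $j$ and letting $u_{m_j}\to w_j$, $u_{n_j}\to w_j'$, we obtain
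$$\sum_j|B(w_j)-B(w_j')|\le\frac{2N|\partial Q|}{R_L}.$$
The $L$-cylinders cover all but finitely many points of $[w,w']$, and $B$ is continuous. Letting the intervals exhaust them gives $|B(w)-B(w')|\le2N|\partial Q|/R_L$. As $L$ is arbitrary, $B$ is constant on every edge.

Hence the $b_n=B(u_n)$ take finitely many values, and so does each $B_a$. Being continuous on a connected set, $B_a$ is a constant $F(a)$.
\end{proof}

\section{Rational versus Arbitrary - the Angles}

For all $i$ and all $a\in\Theta$ we have
\begin{equation}\label{e-F}
F(r_ia)=r_i'F(a),\qquad \sgn(f_i\wedge F(a))=\sgn(e_i\wedge a)\ne0 .
\end{equation}
Indeed, if $a$ points inward at $e_i$, some $u_n$ with $n\ge1$ lies in $e_i\times\{a\}$. Then $F(a)=b_n$ points inward at $f_i$, while $a_{n-1}=r_ia$ and $b_{n-1}=r_i'b_n$. This proves (\ref{e-F}) for $a$ and for $r_ia$, which covers all of $\Theta$.

\begin{theorem}\label{t-angles}
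Under Assumption \ref{a}, $A(q_i)=A(p_i)$ for $1\le i\le k$. In particular $Q$ is rational.
\end{theorem}

\begin{proof}
Let $\gamma\in[0,\pi]$ be the angle between the vectors $e_i$ and $e_j$. The directions $a$ for which $e_i\wedge a$ and $e_j\wedge a$ have opposite signs form two opposite sectors of angle $\gamma$. By Lemma \ref{l-sector} they contain the proportion $\gamma/\pi$ of $\Theta$. By (\ref{e-F}) the lemma also applies to the family $(F(a))_{a\in\Theta}$ and the sides $f_i,f_j$, and the proportion is the same. So the angle between $f_i$ and $f_j$ is also $\gamma$.

As this holds for all $i,j$, one orthogonal map $O$ sends every $e_i/|e_i|$ to $f_i/|f_i|$. The signed angle from $e_{i-1}$ to $e_i$ is $\pi-A(p_i)\in(-\pi,\pi)$, hence
$$\pi-A(q_i)=(\det O)\,(\pi-A(p_i)).$$
These signed angles add up to $2\pi$ in both polygons, so $\det O=1$.
\end{proof}

\begin{corollary}
If $P$ is a triangle, then $Q$ is similar to $P$.
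\end{corollary}

\section{Rational versus Rational - the Sides}

Rotate $Q$ so that $f_i=\lambda_ie_i$ with $\lambda_i>0$. The two polygons now have the same $r_i$, $D$ and $N$. Put $\vartheta=F(\theta)=b_0$. By (\ref{e-F}), $F(g\theta)=g\vartheta$ for $g\in D$, and no $g\vartheta$ is parallel to a side. So $\vartheta$ defines a skeleton $K_Q$, with phase length $\nu$. Again by (\ref{e-F}),
$$e_i\times\{g\theta\}\longleftrightarrow f_i\times\{g\vartheta\}$$
is a bijection between the edges of $K_P$ and those of $K_Q$. We use it to identify words. Then $u_n$ and $v_n$ have the same words for every $n$.

\begin{theorem}\label{t-conj}
Under Assumption \ref{a}, $v$ is non-exceptional. There is a homeomorphism $\Phi\colon K_P\to K_Q$ which maps each edge increasingly onto the corresponding edge and satisfies $\Phi(u_n)=v_n$ and $\Phi T=S\Phi$.
\end{theorem}

\begin{proof}
Every $L$-cylinder of $K_P$ contains some $u_n$, so its word also occurs in $K_Q$. For every $L$, the number of words of $K_P$ attains the bound of Lemma \ref{l-count}, and the bound for $K_Q$ is the same. Hence the two skeletons have the same words, and $v$ is non-exceptional.

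By Lemma \ref{l-order}, corresponding $L$-cylinders come in the same order along corresponding edges. This matches their endpoints in an order preserving way, and the matchings are consistent as $L$ grows. By Corollary \ref{c-sing} the endpoints are dense in both skeletons. So the matching extends to an increasing homeomorphism $\Phi$ on each edge, and $\Phi$ maps every cylinder onto the one with the same word. By the same corollary, $v_n$ is the only point of $K_Q$ with the words of $u_n$, so $\Phi(u_n)=v_n$. Thus $\Phi T=S\Phi$ on the dense orbit of $u$, and by continuity on the whole domain of $T$.
\end{proof}

If $N=2$, all angles are $\pi/2$ or $3\pi/2$, and we may take the sides to be horizontal and vertical. In this case $Q$ is called {\em affinely similar} to $P$ if it has the same angles and $\lambda_i$ takes one value on the horizontal sides and one on the vertical sides.

\begin{theorem}\label{t-sides}
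Under Assumption \ref{a}, suppose that $\Phi_*\mu=c\nu$ for some $c>0$. Then
\begin{enumerate}
\item if $N\ge3$, $Q$ is similar to $P$;
\item if $N=2$, $Q$ is affinely similar to $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Comparing the masses of corresponding edges gives $e_i\wedge g\theta=c\,f_i\wedge g\vartheta$ whenever $g\theta$ points inward at $e_i$. Replacing $g$ by $r_ig$ changes the sign of both sides. Therefore
$$e_i\wedge g(\theta-c\lambda_i\vartheta)=0\qquad\text{for all }g\in D.$$
If $N\ge3$, the vector $\theta-c\lambda_i\vartheta$ and its rotation by $2\pi/N$ are both parallel to $e_i$, so it is zero. As $\theta,\vartheta$ are unit vectors, $\lambda_i=1/c$ for all $i$. If $N=2$, take $g$ to be the identity. Then $c\lambda_i=(e_i\wedge\theta)/(e_i\wedge\vartheta)$ depends only on the line $\bbr e_i$.
\end{proof}

\begin{corollary}\label{c-generic}
Under Assumption \ref{a}, let $u$ be generic. Then $Q$ is similar to $P$ if $N\ge3$, and affinely similar to $P$ if $N=2$.
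\end{corollary}

\begin{proof}
The measure $(\Phi^{-1})_*\nu$ is finite and $T$-invariant, so it is a multiple of $\mu$. Apply Theorem \ref{t-sides}.
\end{proof}

\section{From code to order}

The polygons are {\em order equivalent} through $u,v$ if the sequences $(x_n)$, $(y_n)$ are dense in $\partial P$, $\partial Q$ and have the same cyclic order \cite{BT1}.

\begin{theorem}\label{t-order}
Under Assumption \ref{a}, let $u$ be generic. Then $P,Q$ are order equivalent through $u,v$.
\end{theorem}

\begin{proof}
Let $h\colon\partial P\to\partial Q$ be the orientation preserving homeomorphism which maps each $e_i$ affinely onto $f_i$. On every edge, $\Phi$ is increasing and carries one uniform measure to another, so it is affine. Hence $y_n=h(x_n)$ for all $n$. The $x_n$ are dense by Theorem \ref{t-min}, and so are the $y_n$.
\end{proof}

\end{document}
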